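\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Spatio-Temporal Pricing under Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ridesharing platform has to position drivers before it knows where riders will appear, and the drivers are free to refuse. For identical drivers and complete information, Ma, Fang and Parkes showed that an efficient and fair plan can be sustained in subgame-perfect equilibrium without contracts. We remove both assumptions. For any finite number of heterogeneous drivers and any finite scenario tree, we give a temporally consistent mechanism that is exactly incentive compatible, welfare-optimal, envy-free and individually rational after every history, and never runs a deficit. Two of their conclusions remain, strict budget balance and selection of a core outcome. We prove that both extend to arbitrary uncertainty with two locations and unit travel times, and that both fail with three. In general they hold up to a price spread. In equilibrium, the spread on a trip is at most the gap between the last rider served and the first rider left out. After deviations it spans a number of riders that depends on neither the size of the market nor the distribution, and we show that such a spread is necessary.
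\end{abstract}

\section{Introduction}\label{sec:intro}

A ridesharing platform sends a driver toward the airport before it knows whether the evening flights will land on time. The driver has signed no contract, and can turn the dispatch down if she expects to do better elsewhere. If she does, the platform needs a new plan, and the prices in that plan decide whether her refusal paid off.

Ma, Fang and Parkes~\cite{MFP} solved this problem for markets in which nothing is uncertain. Their \emph{Spatio-Temporal Pricing} (STP) mechanism follows the competitive equilibrium that is worst for drivers, and computes a new one after each refusal. By their main theorem~\cite[Theorem~2]{MFP}, accepting every dispatch is a subgame-perfect equilibrium, the budget is strictly balanced, and after every history the outcome is efficient, envy-free, individually rational and in the core. The theorem assumes that future supply and demand are known, and that drivers have the same costs and all stay to the end. The authors propose uncertainty as the next problem to study. Three difficulties arise there.

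\begin{itemize}
\item (No competitive prices) A driver cannot be split between two places to hedge against two scenarios. Competitive equilibria then need not exist.
\item (Hold-up) One refusal can cause the new optimal plan to send many other drivers elsewhere. The driver who refused may end up as the only supplier of a valuable trip.
\item (No reserves) Paying drivers in advance to relocate creates a deficit whenever the demand fails to arrive.
\end{itemize}

\subsection{Our results}

We introduce the \emph{two-price mechanism}. In every finite market it has the following properties, with no error term.
\begin{itemize}
\item Incentive alignment: accepting all dispatches is a subgame-perfect equilibrium.
\item Welfare-optimality: expected welfare is maximized after every history.
\item Temporal consistency: a new plan depends only on the economy that remains.
\item Envy-freeness and individual rationality, for riders and for drivers.
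\item Budget balance: fares cover payments in every scenario, whatever the drivers do.
\end{itemize}

\paragraph{The model.} Demand, driver arrivals, costs and travel times evolve on a finite scenario tree, with arbitrary correlations. We assume no concentration of demand and no regularity of rider values. Drivers have known types, which may differ in costs, exit times and preferences over locations. Riders are impatient, as in~\cite{MFP}.

\paragraph{Main results.} Theorem~\ref{thm:main} establishes the properties above. It also bounds the platform's revenue, and the gain of any blocking coalition, by a \emph{spread} between two prices on each trip. On the equilibrium path the spread is at most the width of the interval of market-clearing prices, and it is zero if the core is nonempty. After deviations it is at most the gap between the last rider served and the $K$th rider left out. The number $K$ depends only on the size of the network (counting driver types) and on the horizon.

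Theorem~\ref{thm:narrow} obtains \emph{all} the conclusions of~\cite[Theorem~2]{MFP} for a class that contains their model and every two-location market with identical drivers and unit travel times, however uncertain.

The statement one would most like, their theorem for all uncertain markets, is false. Theorem~\ref{thm:impossible} shows that with three locations neither the core nor strict budget balance can be added to our list, and that $K$ must grow exponentially with the number of locations. Theorem~\ref{thm:tight} shows that the constant behind our upper bound on $K$ is also a lower bound, for a network and horizon larger by three.

The design principle is to measure what a driver is guaranteed in \emph{ranks} of riders. One refusal changes the number of drivers on any trip, in any scenario, by a bounded amount. If a later plan bases its guarantees on riders who are that much further down the list, a refusal cannot raise any guarantee.

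\subsection{Related Work}

The closest work after~\cite{MFP} is that of Cashore, Frazier and Tardos~\cite{CFT}, who also use a scenario tree. Their mechanism is exactly incentive compatible and efficient for a continuum of drivers. For finitely many drivers both properties hold approximately as the market grows, under concentration of arrivals and a Lipschitz condition on value distributions. We obtain both exactly, in markets of every size and without those conditions. They also allow private shocks to drivers' costs and bound the welfare of all approximate equilibria, which we do not.

Zhao et al.~\cite{ZCZZ} study revenue and fairness, with budget balance in expectation when demand is random. Garg and Nazerzadeh~\cite{GN} design incentive compatible pay under random surges. Rheingans-Yoo et al.~\cite{RKMP} elicit location preferences in a stationary continuum model, with the help of penalties.

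Several of our tools are borrowed. Replanning only after a refusal, and paying a difference of continuation values plus the cost of the trip, come from~\cite{MFP}. Supporting an efficient allocation by a high and a low price is the idea of the conditional equilibria of Fu, Kleinberg and Lavi~\cite{FKL} and the two-price equilibria of Feldman, Shabtai and Wolfenfeld~\cite{FSW}, both for static markets. Our Lemma~\ref{lem:plan} is in essence Rosenthal's potential argument~\cite{Ros}, and promised continuation payoffs are standard in repeated games~\cite{APS}.

Our sensitivity bound is a consequence of the finiteness theorem for multistage stochastic integer programs of Aschenbrenner and Hemmecke~\cite{AH}. We derive the form we need by the method of Klein~\cite{Kle}. Theorem~\ref{thm:narrow} uses the same exchange property of $M^\natural$-concave functions~\cite{Mur} as~\cite{MFP}, and reflects the known fact that in two variables these functions are closed under addition.

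\section{Preliminaries}\label{sec:prelim}

There are $T$ periods, $t=0,\dots,T-1$. A \emph{scenario tree} is a finite rooted tree with all leaves at depth $T-1$. A node $\omega$ at depth $t$ describes what is publicly known at time $t$. Each child of $\omega$ has a positive conditional probability, and $\E_\omega$ denotes the average over the children.

At each node there are finitely many \emph{positions} and \emph{moves}. A move $m$ starts from a position $a_m$, has a cost $c_m\in\mathbb{R}$, and leads to a destination $b_m$. The destination is either a position, present at every child of the node, or the exit $\bot$. Every position has at least one move, and at a leaf all moves lead to $\bot$. Each node also specifies how many new drivers appear at each position.

The moves at a node are partitioned into \emph{trips}, and $e(m)$ is the trip that contains $m$. Each rider requests one trip at one node, and can be carried by a driver making any move of that trip. A driver carries at most one rider on a move. The values of the riders of trip $e$ are $v_{e,1}\ge v_{e,2}\ge\dots\ge0$. We continue this list with zeros, and set $v_{e,0}=\infty$. A trip may have no riders. All participants are risk neutral, with quasi-linear utilities.

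An economy has \emph{width} at most $d$ if no node has more than $d$ moves. A \emph{state} $x$ at $\omega$ gives the number of drivers at each position, including those who have just appeared. The subtree of $\omega$ together with $x$ is the \emph{continuation economy} $(\omega,x)$. We write $\chi_a$ for the state with one driver at $a$, and put $\chi_\bot=0$.

In a city, a position records a driver's type, whether she has entered the platform, and her location (or her destination and remaining travel time). Drivers of different types who travel between the same two locations make different moves of the same trip. With $L$ locations, $q$ types and journeys of at most $\Delta$ periods, the width is $O(qL(L+\Delta))$. It does not depend on the number of drivers, riders or scenarios. The model of~\cite{MFP} is the case in which the tree is a path and there is one type.

\begin{example}\label{ex:three}
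There are three locations, numbered modulo $3$, and three periods. Travel takes one period and exit is free. Six drivers start at location $1$, and every trip at time $0$, including staying put, costs $1$. At time $1$ a uniformly random location is announced. Three riders with value $6$ will request a trip within that location at time $2$. From time $1$ on, staying put is free, and so is the time-$1$ trip from $a+1$ to $a$, for each $a$. All other trips are prohibitively expensive.

If $x_a$ drivers go to location $a$ at time $0$ and the rest exit, the best expected welfare is
\[
2\sum_a\min\{3,\,x_a+x_{a+1}\}-\sum_a x_a .
\]
This is at most $12$ unless five drivers are used. The optimum is $13$, attained exactly by the rotations of $(1,2,2)$.
\end{example}

\section{Static Plans and Prices}\label{sec:static}

This section describes optimal dispatching, the prices that support it, and how it responds when one driver is moved. The proofs are in Appendix~\ref{app:proofs}.

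\subsection{Flows and Competitive Prices}

A \emph{flow} from $(\omega,x)$ assigns a nonnegative integer $f_m$ to each move in the subtree of $\omega$. At $\omega$, the moves from position $a$ carry $x_a$ drivers in total. At each later node, they carry the drivers who reach $a$ from the parent node together with those who appear at $a$. The \emph{load} of trip $e$ is $k_e=k_e(f)=\sum_{m\in e}f_m$, and the expected welfare is
\[
W(f)=\sum_e P_e\sum_{j=1}^{k_e}v_{e,j}-\sum_m P_m c_m f_m .
\]
Here and below, $P$ with a subscript is the probability, given $\omega$, of the node where that trip, move or participant appears. Flows describe the dispatching policies that use only information already revealed, so the optimal expected welfare is $V(\omega,x)=\max_f W(f)$. The restriction of an optimal flow to a subtree is optimal.

A \emph{route} is the flow of a single driver, ignoring all others. Given prices $p=(p_e)\ge0$, its payoff is the expected sum of $p_{e(m)}-c_m$ over its moves. The best payoff of a route from position $a$ at node $\omega$, and the worst payoff of a route that stays within a flow $f$, are
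\begin{align}
B^p(\omega,a)&=\max_{m:\,a_m=a}\big\{p_{e(m)}-c_m+\E_\omega B^p(\cdot,b_m)\big\},\label{eq:B}\\
A^p_f(\omega,a)&=\min_{m:\,a_m=a,\ f_m>0}\big\{p_{e(m)}-c_m+\E_\omega A^p_f(\cdot,b_m)\big\}.\label{eq:A}
\end{align}
The expectations are $0$ when $b_m=\bot$, and $A^p_f$ is defined at the positions that $f$ occupies.

Prices $p$ \emph{clear} $f$ if $v_{e,k_e+1}\le p_e\le v_{e,k_e}$ for every trip $e$. They are \emph{competitive} for $f$ if, in addition, every move with $f_m>0$ attains the maximum in~\eqref{eq:B}. In that case $A^p_f=B^p$.

\begin{definition}[Core]
Let $s=(s_e)\ge0$. Consider expected utilities for all present and future drivers and riders of $(\omega,x)$, with sum at most $V(\omega,x)$. They lie in the \emph{$s$-core} if every coalition receives at least the expected welfare it could achieve alone, when each rider it carries on trip $e$ costs it an extra $s_e$. The \emph{core} is the $0$-core.
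\end{definition}

\begin{lemma}[Duality]\label{lem:dual}
Let driver $i$ start from position $a_i$ at node $\omega_i$. For all prices $p\ge0$ and every flow $f$ from $(\omega,x)$,
\[
W(f)\le D(p):=\sum_e P_e\sum_{j\ge1}(v_{e,j}-p_e)^+ +\sum_i P_i\,B^p(\omega_i,a_i),
\]
with equality if and only if $p$ is competitive for $f$. If the core is nonempty, every optimal flow has competitive prices.
\end{lemma}

\noindent\textbf{Example~\ref{ex:three} (continued).} The core of this economy is empty. A driver who goes to $a$ can serve one rider if $a$ is announced and another if $a-1$ is announced, so these three participants can secure $2+2-1=3$. Let $\bar\pi$ and $\bar u$ be the average expected utilities of the six drivers and the nine potential riders in a core outcome. Then $\bar\pi\ge0$, and averaging over these coalitions gives $\bar\pi+2\bar u\ge3$. The total utility is therefore $6\bar\pi+9\bar u\ge13.5>13$.

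\subsection{Two-Price Plans}

Since one price per trip may not be enough, we use two. Riders pay the first, and the second determines what drivers are guaranteed.

\begin{definition}[Two-price plan]
A \emph{two-price plan} $(f,p,w)$ consists of an optimal flow $f$, prices $p$ that clear $f$, and prices $0\le w\le p$ such that $A^p_f\ge B^w$ at every position that $f$ occupies. Its \emph{spread} is $s=p-w$.
\end{definition}

In words, the fares on any route within $f$ are enough to give a driver what she could earn by choosing trips freely at the prices $w$. If $p$ is competitive for $f$, then $(f,p,p)$ is such a plan.

\begin{lemma}[Existence]\label{lem:plan}
Let $f$ be optimal, $p_e=v_{e,\max\{k_e,1\}}$ and $0\le w_e\le v_{e,k_e+1}$. Then $(f,p,w)$ is a two-price plan.
\end{lemma}

\subsection{Sensitivity of Optimal Flows}

We take the moves of an economy to be listed in a fixed order, which continuation economies inherit. Let $f^*(\omega,x)$ be the lexicographically largest optimal flow. Its restriction to a subtree is again the lexicographically largest optimal flow, since a larger one could be substituted for it.

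\begin{lemma}[Sensitivity]\label{lem:sens}
Let $g(d,T)$ be the supremum of
\[
k_e\big(f^*(\omega,y+\chi_b)\big)-k_e\big(f^*(\omega,y+\chi_{b'})\big)
\]
over all economies of width at most $d$ with at most $T$ periods, all nodes $\omega$, states $y$ and trips $e$, and all $b,b'$ that are positions or $\bot$. Then $g(d,T)$ is finite.
\end{lemma}

More is true if information arrives only at times when drivers have few places to be.

\begin{definition}[Narrow economy]
An economy is \emph{narrow} if (i) all moves of a trip have the same destination, and (ii) at every node with two or more children, the moves have at most two destinations other than $\bot$.
\end{definition}

Every economy of~\cite{MFP} is narrow. So is every economy with two locations, unit travel times and one driver type, whatever the joint distribution of demand, arrivals and costs. Write $\Phi_\omega(x;a)=V(\omega,x+\chi_a)-V(\omega,x)$ for the value of an extra driver at $a$.

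\begin{lemma}[Narrow economies]\label{lem:narrow}
In a narrow economy:
\begin{enumerate}[(a)]
\item $\Phi_\omega(y+\chi_a;a)\le\Phi_\omega(y+\chi_b;a)$ for every state $y$, every position $a$, and every $b$ that is a position or $\bot$;
\item every optimal flow from $(\omega,x)$ has competitive prices $p$ with $B^p(\omega,a)\le\Phi_\omega(x;a)$ for all positions $a$.
\end{enumerate}
\end{lemma}

\section{The Two-Price Mechanism}\label{sec:mech}

We now define the game played by the drivers, state the main theorem, and show that the conclusions it omits cannot be recovered.

\subsection{Dynamic Mechanisms}

In each period a mechanism uses the history to offer a \emph{dispatch} to every driver who has appeared and not exited. A dispatch consists of a move from her position, a payment, and possibly a rider of that move's trip together with the rider's fare. No rider is assigned twice. The drivers respond simultaneously. A driver who \emph{accepts} makes the move and receives the payment, and her rider is carried and pays the fare. A driver who \emph{declines} makes any move she likes from her position, without a rider, and no money changes hands. Riders who are not carried pay nothing.

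A payment may be negative, but the driver can always avoid it by declining. This also applies to drivers in the middle of a journey, who receive no offers in~\cite{MFP}. Theorem~\ref{thm:narrow} and Proposition~\ref{prop:nofee} use neither negative payments nor payments during a journey.

\begin{definition}[Properties]
A mechanism is
\begin{itemize}
\item \emph{subgame-perfect incentive compatible} (SPIC) if, after every history, always accepting maximizes each driver's expected payoff when the others always accept;
\item \emph{temporally consistent} if, after a period in which somebody declines, it proceeds as it would if the continuation economy were the initial economy;
\item \emph{budget balanced} if total fares are at least total payments in every scenario and for all behavior of the drivers, and \emph{strictly} so if the two are always equal;
\item \emph{individually rational for riders} if no rider ever pays more than her value.
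\end{itemize}
The remaining properties are required after every history, when all drivers accept from then on. The mechanism is \emph{welfare-optimal} if the expected welfare is $V(\omega,x)$, and \emph{core-selecting} if the utilities lie in the core. It is \emph{envy-free} if no rider prefers the outcome of another rider of her trip, and drivers at the same position have the same expected continuation payoff. It is \emph{individually rational for drivers} if that payoff is at least $B^0(\omega,a)$, the most a driver can get without the platform.
\end{definition}

\subsection{The Mechanism and Its Properties}

\begin{definition}[Two-price mechanism]\label{def:mech}
Fix $d$ and $T$, and let $g=g(d,T)$. The mechanism makes a plan at the start, and again after each period in which somebody declines.
\begin{itemize}
\item \emph{Planning rule.} In the economy $(\omega,x)$, let $\tau$ be $T$ minus the number of remaining periods. Take $f=f^*(\omega,x)$ and
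\begin{equation}\label{eq:prices}
p_e=v_{e,\max\{k_e,1\}},\qquad w_e=v_{e,\,k_e+1+\tau g}.
\end{equation}
If $\tau=0$ and the core is nonempty, take instead $p=w$ competitive for $f$.
\item \emph{Dispatch rule.} While the plan is in force, assign drivers to moves according to $f$, in a fixed order. On trip $e$, serve the $k_e$ riders with the highest values (all riders, if there are fewer) at the fare $p_e$.
\item \emph{Payment rule.} Let $\pi=B^w$ at the node where the plan was made, $\pi=A^p_f$ at later nodes, and $\pi=0$ at $\bot$. A driver dispatched on move $m$ at node $\omega$ is offered
\begin{equation}\label{eq:pay}
r_m=\pi(\omega,a_m)-\E_\omega\pi(\cdot,b_m)+c_m .
\end{equation}
\end{itemize}
\end{definition}

By Lemmas~\ref{lem:dual} and~\ref{lem:plan}, the planning rule produces a two-price plan. It reads $\tau$ from the remaining horizon, and does not use who declined or how often. This is our main result.

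\begin{theorem}\label{thm:main}
In every economy with $T$ periods and width at most $d$, the two-price mechanism satisfies the following.
\begin{enumerate}[(i)]
\item It is SPIC, temporally consistent, welfare-optimal, budget balanced, envy-free, and individually rational for riders and drivers.
\item After any history, let $\tau$ be the time at which the current plan was made and $s$ its spread, so that
\[
s_e\le v_{e,\max\{k_e,1\}}-v_{e,\,k_e+1+\tau g(d,T)} .
\]
The equilibrium outcome from then on lies in the $s$-core. The platform's expected revenue from each driver (her riders' fares minus her payments) is at most the expected sum of $s_e$ over her trips.
\item If the core is nonempty, then $s=0$ until some driver declines.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. A driver who accepts expects at least $B^w$, the payoff of her best route at the prices $w$. If she declines, the next plan gives her exactly the payoff of her best route at its prices $w'$. By Lemma~\ref{lem:sens}, her refusal lowers each load by at most $g$, while $\tau$ grows by at least one. Hence $w'\le w$ on every trip in every scenario, and she gains nothing.

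In equilibrium nobody declines, so $\tau=0$ and the constant $g$ has no effect on the outcome. In a thick market the spread is small after any history. If $v_{e,j}-v_{e,j+1}\le\gamma$ for all $e$ and $j\ge1$, then $s_e\le(1+\tau g)\gamma$. With $N$ drivers, $\gamma=O(1/N)$, and $d$ and $T$ fixed, the platform's \emph{total} expected revenue and the \emph{total} gain of any coalition stay bounded as $N$ grows.

For narrow economies no spread is needed.

\begin{theorem}\label{thm:narrow}
In a narrow economy, replace the planning rule by any optimal flow $f$ with the prices $p=w$ of Lemma~\ref{lem:narrow}(b). The resulting mechanism has all the properties in Theorem~\ref{thm:main}(i). It pays each driver exactly the fares of her riders, and is strictly budget balanced and core-selecting.
\end{theorem}

Under complete information the STP prices are one such choice of $p$, so Theorem~\ref{thm:narrow} contains~\cite[Theorem~2]{MFP}. In a general economy, the payment~\eqref{eq:pay} can be negative. A platform can avoid this by tolerating envy of the size of the spread.

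\begin{proposition}\label{prop:nofee}
The payment rule can be changed so that every driver on trip $e$ is paid between $w_e$ and $p_e$, and drivers without a rider are paid zero. All of Theorem~\ref{thm:main} still holds, except that a driver may envy another at her position by the expected sum of $s_e$ over the other's trips. If, in addition, each rider is charged only her driver's payment, the mechanism is strictly budget balanced, and the envy of a rider on trip $e$ is at most $s_e$.
\end{proposition}

\subsection{Impossibility Results}

The \emph{depth} of a mechanism in an economy is the least $K\ge1$ (possibly infinite) such that, after every history, the outcome when all drivers accept lies in the $s$-core for $s_e=v_{e,\max\{k_e,1\}}-v_{e,k_e+K}$. Here $k_e$ are the loads of that outcome. The two-price mechanism has depth at most $1+(T-1)g(d,T)$.

\begin{theorem}\label{thm:impossible}
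The following hold with identical drivers and unit travel times, and with demand as the only source of uncertainty.
\begin{enumerate}[(i)]
\item There is an economy with three locations in which no mechanism is core-selecting, and no welfare-optimal, envy-free mechanism is strictly budget balanced.
\item Let $n\ge1$ and $0<\eps<1$. There is an economy with $3n+1$ locations and four periods in which every SPIC, welfare-optimal, budget balanced mechanism has depth at least $2^n$. After some history, such a mechanism pays a driver at most $\eps$ for a costless trip in the last period, while $2^n-1$ riders who value that trip at $1$ go unserved.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We saw that the core of Example~\ref{ex:three} is empty. Suppose that a mechanism for it is welfare-optimal, envy-free and strictly budget balanced. After any history, compare the play in which everyone declines forever with the play in which one driver accepts her current dispatch and all other dispatches are declined. Both balance the budget, so her payment equals her rider's fare, or zero if she has no rider.

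By symmetry, assume that $(x_1,x_2,x_3)=(1,2,2)$. The sixth driver exits with payoff $0$, so every driver expects $0$. If location $2$ is announced, four drivers can reach its three riders. The one who is not used earns nothing from time $1$ on, and at time $1$ she shares a position with one who is used. That driver's fare is therefore $0$. Served riders of one trip pay equal fares, so all three fares are $0$. Let $p_1$ and $p_3$ be the fares when locations $1$ and $3$ are announced. The drivers sent to locations $2$, $3$ and $1$ expect
\[
p_1/3-1,\qquad p_3/3-1,\qquad (p_1+p_3)/3-1,
\]
and these cannot all be zero.

(ii) The locations are hubs $H_0,\dots,H_n$ and spokes $S_l,S'_l$ for $0\le l<n$. Driver~1 starts at $H_n$, driver~2 starts at $H_0$, and $2^l$ drivers start at each of $S_l$ and $S'_l$. Exit is free. Staying put is free, except that it costs $\eps$ at $H_n$ at time $0$ and $2^n-1+\eps/2$ at $H_0$ at time $1$. The trips from $S_l$ and $S'_l$ to $H_{l+1}$ at time $1$, and from $H_l$ to $S_l$ and $S'_l$ at time $2$, are free. All other trips are prohibitively expensive.

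At time $3$, in every scenario, $2^n$ riders with value $1$ request the trip within $H_n$. At time $2$ a uniformly random spoke is announced. If it is $S_l$ or $S'_l$, then $2^l$ riders with value $R>2n2^n$ request the trip within that spoke at time $3$. These riders can all be served at no cost by leaving the spoke drivers in place, and missing one loses more than $2^n$ in expectation. So an optimal flow serves all of them, both from the initial state and from the time-$1$ state in which everyone has stayed put. We leave their value out of the accounts.

Let $h_l$ be the number of drivers other than driver~1 at $H_l$ at time $2$. A spoke of level $l$ can be refilled only from $H_l$, so at most $h_l$ of its drivers can leave it by time $2$. Hence $h_{l+1}\le2h_l$. There are two options.
\begin{itemize}
\item Driver~2 pays to stay at time $1$. If all spoke drivers move up, then $h_l=2^l$ for every $l$. The best welfare is $2^n-(2^n-1+\eps/2)=1-\eps/2$, with or without driver~1.
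\item Driver~2 does not stay. Then $h_l=0$ for every $l$. The best welfare is $1$ if driver~1 is present at time $1$, and $0$ otherwise.
\end{itemize}
Keeping driver~1 at time $0$ costs a further $\eps$. A welfare-optimal mechanism therefore tells her to exit and tells everyone else to stay. Her payment is at most $0$, since otherwise there is a deficit when she accepts and all others decline forever.

Suppose instead that she stays at $H_n$, declines at times $0$, $1$ and $2$, and accepts at time $3$. From time $1$ the second option is strictly better, so at time $3$ she is alone at $H_n$ and is dispatched to one of its $2^n$ riders. By SPIC her expected payment for this trip is at most $\eps$, so it is at most $\eps$ in some scenario. There she and an unserved rider could share a welfare of $1$. For $K<2^n$ this trip has $s_e=0$, so the depth is at least $2^n$.
\end{proof}

At the end of this deviation, a temporally consistent mechanism restarts in a one-period economy with complete information, where STP would pay driver~1 the amount $1$. So already with four locations, \emph{no temporally consistent mechanism that agrees with STP under complete information can be SPIC, welfare-optimal and budget balanced under uncertainty}. This is why Theorems~\ref{thm:main} and~\ref{thm:narrow} use different planning rules.

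The same hold-up can be built from any economy in which the optimal flow is sensitive to one driver. The constant of Lemma~\ref{lem:sens} is thus inherent in the problem. The construction is in Appendix~\ref{app:tight}.

\begin{theorem}\label{thm:tight}
For all $d$ and $T$ there is an economy of width at most $d+3$, with at most $T+3$ periods, in which every SPIC, welfare-optimal, budget balanced mechanism has depth at least $g(d,T)$.
\end{theorem}

\section{Concluding Remarks}

Uncertainty and differences among drivers do not prevent exact incentive alignment, efficiency or fairness in a finite market. They do prevent the platform from always passing market-clearing fares on to drivers. The part it must keep is governed by how far one driver can shift the optimal plan.

\paragraph{Impatient riders.} This assumption cannot be dropped from Theorem~\ref{thm:main}, if riders with the same request are not to envy each other. Take one location, two periods, and one driver who can enter only at time $0$. The first trip costs $5$ and the second is free. Two riders, with values $10$ and $1$, are willing to travel in either period. It is optimal to serve both. Envy-freeness and individual rationality force a common fare of at most $1$, which does not cover the driver's cost.

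\paragraph{The size of the constant.} We have not determined the growth of $g(d,T)$. It is at least exponential in the number of locations, by Theorems~\ref{thm:main} and~\ref{thm:impossible}, and the upper bound from our proof is far larger. The proof of Theorem~\ref{thm:main} works with any $g$ that bounds the load differences of Lemma~\ref{lem:sens} in the economy at hand.

\paragraph{Information and computation.} The scenario tree and the participants' types are public, and the mechanism solves a stochastic integer program. We do not address private information, efficient computation, or the welfare of other equilibria.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:dual}}

Write
\[
W(f)=\sum_eP_e\sum_{j=1}^{k_e}(v_{e,j}-p_e)+\sum_mP_mf_m\big(p_{e(m)}-c_m\big).
\]
The first sum is at most the first term of $D(p)$, with equality exactly when $p$ clears $f$. For a move $m$ at node $\omega'$, \eqref{eq:B} gives $p_{e(m)}-c_m\le B^p(\omega',a_m)-\E_{\omega'}B^p(\cdot,b_m)$. With weights $P_mf_m$, the right-hand sides telescope to the second term of $D(p)$. Equality holds exactly when every move with $f_m>0$ attains the maximum in~\eqref{eq:B}.

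Now take a core outcome, in which rider $j$ has value $v_j$ and expected utility $P_ju_j$, and driver $i$ has expected utility $P_i\pi_i$. Let $p_e$ be the largest of $0$ and the numbers $v_j-u_j$ over the riders of $e$. A rider alone can secure $0$, so $u_j\ge(v_j-p_e)^+$. Fix a driver $i$ and a best route for her at prices $p$. For each trip on it with $p_e>0$, pick a rider with $v_j-u_j=p_e$. The driver and these riders can secure $P_iB^p(\omega_i,a_i)+\sum_jP_ju_j$, so $\pi_i\ge B^p(\omega_i,a_i)$. Thus $D(p)$ is at most the total utility, which is at most $V(\omega,x)$. Equality therefore holds in the lemma for every optimal flow. \qed

\subsection{Proof of Lemma~\ref{lem:plan}}

Clearly $p$ clears $f$ and $w\le p$. Fix a position $a$ that $f$ occupies at a node $\omega'$. Let $z$ be a route within $f$ attaining $A^p_f(\omega',a)$, and let $z'$ be a route attaining $B^w(\omega',a)$. Then $f-z+z'$ is a flow. Each route puts load at most one on each trip. The total value of the riders served on $e$ changes by $-v_{e,k_e}=-p_e$ if only $z$ uses $e$, by $v_{e,k_e+1}\ge w_e$ if only $z'$ does, and by $0\ge w_e-p_e$ if both do. Conditional on $\omega'$, welfare thus changes by at least $B^w(\omega',a)-A^p_f(\omega',a)$. As $f$ is optimal, this is at most $0$. \qed

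\subsection{Proof of Lemma~\ref{lem:sens}}

A \emph{variation} at $\omega$ is a real vector $z=(z_m)$, indexed by the moves in the subtree of $\omega$, that is conserved below $\omega$. That is, at every later node and every position $a$, the sum of $z$ over the moves from $a$ equals its sum over the parent's moves into $a$. The difference of two flows from $\omega$ is a variation. The loads of $z$ are defined as for flows, and its \emph{boundary} is
\[
\partial z(a)=\sum_{m\text{ at }\omega:\ a_m=a}z_m,\qquad \partial z(\bot)=-\sum_a\partial z(a).
\]
We say that $u$ \emph{conforms} to $z$ if, wherever $u$ has a positive (negative) coordinate, load or boundary entry, so does $z$.

Suppose that $f$ and $f'$ are flows, that $f'-f$ is a sum of integer variations conforming to it, and that $u$ is one of them. The coordinates and loads of $f+u$ and $f'-u$ lie between those of $f$ and $f'$. So both are flows, from the initial states shifted by $\partial u$ and $-\partial u$. Since $k\mapsto\sum_{j\le k}v_{e,j}$ is concave and costs are linear,
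\begin{equation}\label{eq:exchange}
W(f+u)+W(f'-u)\ge W(f)+W(f').
\end{equation}

We use the following result.

\begin{lemma}[Klein {\cite[Lemma~1]{Kle}}]\label{lem:klein}
For all integers $q,\Delta\ge1$ there is a number $C(q,\Delta)$ with the following property. Any finitely many nonempty finite multisets of vectors in $\{0,\dots,\Delta\}^q$ that have a common sum contain nonempty submultisets, each of size at most $C(q,\Delta)$, that have a common sum.
\end{lemma}

\begin{lemma}\label{lem:decomp}
There is a number $G(d,T)$ such that, in any economy of width at most $d$ with at most $T$ periods, every integer variation is a sum of integer variations that conform to it and have coordinates of absolute value at most $G(d,T)$.
\end{lemma}

\begin{proof}
We use induction on the number of periods, and say \emph{bounded} for bounded in terms of $d$ and $T$. Given $z\ne0$, it suffices to find a bounded integer variation $u\neq0$ such that both $u$ and $z-u$ conform to $z$, since we can then repeat with $z-u$.

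For a position $b$, let $\eta(b)$ be the sum of $z$ over the moves at $\omega$ into $b$, and let $\eta(\bot)=-\sum_b\eta(b)$. The vector $\eta$ has at most $d+1$ nonzero entries. The restriction of $z$ to the subtree of any child is a variation with boundary $\eta$. By induction it is a sum of nonzero bounded conforming pieces. Label each piece by its boundary.

Next take the coordinates of $z$ at $\omega$ itself, and append the loads at $\omega$, the boundary $\partial z$ and the vector $\eta$. These are integer linear functions of the coordinates. The resulting vector lies in a lattice determined by the arrangement of the moves at $\omega$, and there are finitely many arrangements of at most $d$ moves. By Dickson's lemma, each orthant contains finitely many nonzero lattice vectors that are minimal in coordinatewise absolute value. Every lattice vector in the orthant is a sum of these. So the part of $z$ at $\omega$ is also a sum of nonzero bounded pieces that agree with it in all these signs. Label each piece by its own vector $\eta$.

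We now have one multiset of labels for $\omega$ and one for each child. All labels are bounded and agree in sign with $\eta$, and each multiset has sum $\eta$. If some piece has label zero, extend it by zeros to obtain $u$. This covers the case where $\omega$ is a leaf. Otherwise $\eta\ne0$ and every multiset is nonempty. After changing signs of coordinates, Lemma~\ref{lem:klein} gives nonempty submultisets of bounded size with a common sum. The corresponding pieces together form the required variation $u$.
\end{proof}

To prove Lemma~\ref{lem:sens}, let $f=f^*(\omega,y+\chi_b)$ and $f'=f^*(\omega,y+\chi_{b'})$. Decompose $f'-f$ into nonzero pieces by Lemma~\ref{lem:decomp}, and suppose that a piece $u$ has zero boundary. Then $f+u$ and $f'-u$ start from the same states as $f$ and $f'$, and both are optimal by~\eqref{eq:exchange}. If the first nonzero coordinate of $u$ is positive, $f+u$ is lexicographically larger than $f$. If it is negative, $f'-u$ is larger than $f'$. Both are impossible.

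So every piece has a nonzero boundary entry at some position. These entries add up to $\chi_{b'}-\chi_b$ without cancellation, so there are at most two pieces. Hence $g(d,T)\le2d\,G(d,T)$. \qed

\subsection{Proof of Lemma~\ref{lem:narrow}}

Let $\one_a$ denote the unit boundary vector at $a$, where $a$ is a position or $\bot$. A \emph{unit variation} is a nonzero variation with coordinates and loads in $\{0,\pm1\}$, whose boundary is zero or of the form $\one_a-\one_b$.

\begin{lemma}\label{lem:unit}
In a narrow economy, every variation $z$ is a positive combination of unit variations that conform to it. If $z$ is integer, the coefficients can be taken to be integers.
\end{lemma}

\begin{proof}
We again use induction on the number of periods. Given $z\ne0$, it suffices to find one conforming unit variation $u$. Indeed, subtract the largest multiple of $u$ for which the remainder conforms to $z$. This turns at least one more coordinate, load or boundary entry into zero, and the multiple is an integer if $z$ is integer.

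Follow the tree from $\omega$ down to the first node $\omega^*$ that does not have exactly one child. Form a network whose vertices are the positions and trips at the nodes of this path, the destinations of the moves at $\omega^*$, and $\bot$. Each move $m$ gives an arc from $a_m$ to $e(m)$ with flow $z_m$. Each trip $e$ gives an arc from $e$ to the common destination of its moves, with flow $k_e(z)$. These flows may be negative.

If $\omega^*$ has children, the restrictions of $z$ to their subtrees have a common boundary $\eta$. It has sum zero and is supported on at most three vertices, two destinations and $\bot$. If $\eta\ne0$, it therefore has only one positive entry or only one negative entry. So it has a \emph{unique} representation as a positive combination of the vectors $\one_a-\one_b$ with $\eta(a)>0>\eta(b)$. By induction and uniqueness, for each such pair \emph{every} child has a conforming unit variation with boundary $\one_a-\one_b$. For each pair, add an arc from $a$ to $b$ whose flow is the coefficient. The added arcs have a common tail or a common head.

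The net outflow in the network is now $\partial z$ at the positions of $\omega$ and at $\bot$, and zero elsewhere. If all arc flows are zero, then $z$ is nonzero with zero boundary in the subtree of some child, and we extend one of its unit variations by zeros. Otherwise, flow decomposition gives a simple cycle, or a simple path from a vertex of positive net outflow to one of negative net outflow, that traverses each arc in the direction of its flow. Being simple, it uses at most one added arc. If it uses one, replace that arc by the corresponding unit variation in every child. The result is a unit variation that conforms to $z$.
\end{proof}

\emph{Part (a).} We may assume $b\ne a$. Let $f$ and $f'$ be optimal from $y+\chi_b$ and $y+2\chi_a$. The boundary of $f'-f$ is positive only at $a$, and is negative at $\bot$. So the decomposition in Lemma~\ref{lem:unit} contains some $u$ with boundary $\one_a-\one_\bot$. By~\eqref{eq:exchange},
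\[
V(\omega,y+\chi_b+\chi_a)+V(\omega,y+\chi_a)\ge V(\omega,y+\chi_b)+V(\omega,y+2\chi_a),
\]
which is (a).

\emph{Part (b).} Let $f$ be optimal from $(\omega,x)$. Write $\Phi(a)=\Phi_\omega(x;a)$ and $\Phi(\bot)=0$. For distinct $a$ and $b$, each a position or $\bot$, with $x-\chi_b\ge0$, we have
\begin{equation}\label{eq:phi}
V(\omega,x+\chi_a-\chi_b)-V(\omega,x)\le\Phi(a)-\Phi(b).
\end{equation}
For $b=\bot$ this is the definition of $\Phi(a)$. Otherwise it is part~(a) with $y=x-\chi_b$ and the roles of $a$ and $b$ exchanged.

Extend $W$ to fractional flows by interpolating each function $k\mapsto\sum_{j\le k}v_{e,j}$ linearly. Let $f'$ be a fractional flow from any real state $x'\ge0$, and write $f'-f=\sum_i\lambda_iu^i$ as in Lemma~\ref{lem:unit}. Each $f+u^i$ is an integer flow, because $u^i_m=-1$ implies $f_m>f'_m\ge0$. The loads of $u^i$ lie in $\{0,\pm1\}$ and do not cancel, so concavity gives the first inequality in
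\[
W(f')-W(f)\le\sum_i\lambda_i\big[W(f+u^i)-W(f)\big]\le\sum_a\Phi(a)(x'_a-x_a).
\]
The second follows from~\eqref{eq:phi} and the optimality of $f$.

Thus $f$ maximizes the concave piecewise linear function $W(f')-\sum_a\Phi(a)x'_a$ over the polyhedron of fractional flows with arbitrary initial state. By linear programming duality, there are supergradients $p_e\in[v_{e,k_e+1},v_{e,k_e}]$ such that $f$ also maximizes
\[
\sum_mP_m\big(p_{e(m)}-c_m\big)f'_m-\sum_a\Phi(a)x'_a
\]
over that polyhedron. These prices clear $f$. Adding a driver at $a$ on a best route cannot raise this function, so $B^p(\omega,a)\le\Phi(a)$. Nor can replacing a route within $f$ by a best route from the same node and position. So every move with $f_m>0$ attains the maximum in~\eqref{eq:B}. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:narrow}}\label{app:main}

Both planning rules assign a two-price plan to each continuation economy, so both mechanisms are temporally consistent. Steps 1--3 apply to any such rule. Fix a history, and let $(f,p,w)$ be the plan in force.

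\medskip\noindent\emph{Step 1: welfare, fairness and the budget.}
Suppose that all drivers accept from now on. The outcome is a restriction of $f$, hence optimal. By~\eqref{eq:pay}, payments minus costs telescope, and a driver at position $a$ of node $\omega$ expects $\pi(\omega,a)$. This depends only on her position, and
\begin{equation}\label{eq:between}
B^0\le B^w\le\pi\le A^p_f .
\end{equation}
This gives envy-freeness and individual rationality for drivers. Since $p$ clears $f$, served riders have value at least $p_e$ and unserved riders at most $p_e$. This gives the same two properties for riders.

At the children of the current node, $\pi=A^p_f$. For a move with $f_m>0$, \eqref{eq:A}, \eqref{eq:pay} and~\eqref{eq:between} then give $r_m\le p_{e(m)}$. If some driver on trip $e$ has no rider, then $k_e$ exceeds the number of riders and $p_e\le v_{e,k_e}=0$. So the payment in each dispatch is at most the fare in that dispatch, taken as zero if there is no rider. The two are paid together or not at all, and the budget is balanced for all behavior and in every scenario.

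\medskip\noindent\emph{Step 2: revenue and the core.}
The dispatches of a driver form a route. The platform's expected revenue from her is the payoff of that route at prices $p$, minus $\pi$. Since $\pi\ge B^w$, and $B^w$ is at least the payoff of the same route at prices $w$, the revenue is at most the expected sum of $s_e$ along the route.

Consider any plan of a coalition. A rider with value $v$ whom it carries on trip $e$ contributes $v-s_e=(v-p_e)+w_e$. Credit the first part to the rider and the second to her driver, and debit each driver her costs. A rider is credited at most $(v-p_e)^+$, her utility under the mechanism. As $w\ge0$, a driver's expected net credit is at most $B^w\le\pi$. Total utility is at most $V$ by Step~1, so the outcome lies in the $s$-core.

\medskip\noindent\emph{Step 3: a condition for SPIC.}
The horizon is finite, so it suffices to consider a driver who declines once and accepts afterwards. Suppose that at node $\omega$ she is dispatched from $a$ to $b$, and instead makes a move $m'$ to $b'$. At a child $\omega'$, let $y$ be the state of the other drivers. The old plan would have reached the state $y+\chi_b$. The mechanism now makes a new plan $(f',p',w')$ for $y+\chi_{b'}$, in which she expects $B^{w'}(\omega',b')$. Suppose that
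\begin{equation}\label{eq:key}
B^{w'}(\omega',b')\le B^w(\omega',b')\qquad\text{for every child }\omega' .
\end{equation}
For $b'=\bot$ both sides are zero. By $w\ge0$, \eqref{eq:B} and~\eqref{eq:between}, her payoff from declining is then at most
\[
-c_{m'}+\E_\omega B^w(\cdot,b')\le B^w(\omega,a)\le\pi(\omega,a).
\]
So~\eqref{eq:key} implies SPIC.

\medskip\noindent\emph{Step 4: Theorem~\ref{thm:main}.}
Let the old and new plans be made at times $\tau$ and $\tau'\ge\tau+1$, with loads $k_e$ and $k'_e$. The restriction of $f$ to the subtree of $\omega'$ is $f^*(\omega',y+\chi_b)$, and $f'=f^*(\omega',y+\chi_{b'})$. By Lemma~\ref{lem:sens}, $k'_e\ge k_e-g$ on every trip of this subtree. Therefore
\[
w'_e=v_{e,\,k'_e+1+\tau'g}\le v_{e,\,k_e+1+\tau g}\le w_e .
\]
The last step is an equality under~\eqref{eq:prices}. If $\tau=0$ and $w=p$ is competitive, it holds because $p$ clears $f$. Since $B^w$ is monotone in $w$, \eqref{eq:key} follows. With Steps~1 and~2 this proves (i) and (ii), and (iii) holds by the planning rule.

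\medskip\noindent\emph{Step 5: Theorem~\ref{thm:narrow}.}
Here $\pi=A^p_f=B^p$, so $r_m=p_{e(m)}$ and $s=0$. This gives strict budget balance and, by Step~2, the core. For~\eqref{eq:key}, we have
\[
B^{p'}(\omega',b')\le\Phi_{\omega'}(y+\chi_{b'};b')\le\Phi_{\omega'}(y+\chi_b;b')\le B^p(\omega',b').
\]
The first two inequalities are parts (b) and (a) of Lemma~\ref{lem:narrow}. The third follows from Lemma~\ref{lem:dual}. Indeed, $p$ is competitive for the restriction of $f$, so $V(\omega',y+\chi_b)=D(p)$ in that economy, and an extra driver at $b'$ raises $D(p)$ by $B^p(\omega',b')$. \qed

\subsection{Proof of Proposition~\ref{prop:nofee}}

Let $U_i(\omega)$ be the payoff at prices $p$ of the route that the plan assigns to driver $i$ from node $\omega$ on. If she is at position $a$, then $U_i(\omega)\ge A^p_f(\omega,a)\ge B^w(\omega,a)$. We maintain a promised continuation payoff $\pi_i(\omega)\in[B^w(\omega,a),U_i(\omega)]$. It is set to $B^w(\omega,a)$ when the plan is made, or when she appears if that is later.

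Suppose that she is dispatched on move $m$ of trip $e$. For $\lambda\in[0,1]$, consider paying her $(1-\lambda)w_e+\lambda p_e$ and promising $(1-\lambda)B^w(\omega',b_m)+\lambda U_i(\omega')$ at each child $\omega'$. Net of $c_m$, this is worth at most $B^w(\omega,a)$ for $\lambda=0$ and exactly $U_i(\omega)$ for $\lambda=1$. Choose $\lambda$ so that it is worth $\pi_i(\omega)$.

The payment lies in $[w_e,p_e]$, and $p_e=0$ if she has no rider. Apart from envy-freeness for drivers, Steps 1--4 used only three facts about the payments: they are at most the fares, each driver always expects at least $B^w$, and she expects exactly $B^w$ when a plan is made. All three still hold. Moreover, $\pi_i-B^w\le U_i-B^w$ is at most the expected sum of $s_e$ on her route, which bounds the envy of any other driver at her position.

If each rider is charged her driver's payment, the budget is strictly balanced. Drivers are unaffected, riders are weakly better off, and all fares on trip $e$ lie in $[w_e,p_e]$. As unserved riders have value at most $p_e$, no rider's envy exceeds $s_e$. \qed

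\subsection{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

We may assume that $g=g(d,T)\ge2$. Choose an economy with root $\omega$, flows $f=f^*(\omega,y+\chi_b)$ and $f'=f^*(\omega,y+\chi_{b'})$, and a trip $e$ with $k_e(f)=k$ and $k_e(f')=k-g$. Lower the cost of the $i$th move $m$ by $\delta^i/P_m$, for each $i$. For small $\delta>0$ this makes $f$ and $f'$ the unique optimal flows from their states. Multiply all values and costs by a large number $R$, fix $0<\eps<1$, and make three additions.

\begin{enumerate}
\item Insert a period after that of $e$, in every scenario. Each move $m$ of the preceding period now leads to a position of its own, which has a single free move to $b_m$. The new moves that follow those of $e$ form a trip $e^*$ with $k$ riders of value $1/P_e$. The other new moves have no riders.
\item Put two periods in front, in which the drivers of $y$ can only wait, at no cost. One further driver waits in the first period, and in the second chooses between a move to $b$ and a move to $b'$. Set the costs of these two moves so that, ignoring the riders of $e^*$, choosing $b$ and then $f$ yields $g-1+\eps/2$ less welfare than choosing $b'$ and then $f'$.
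\item Add driver~1, with positions of her own. In the first period she can exit for free or stay at cost $\eps$. Afterwards she has one free move at each node. At the node of $e^*$ this move belongs to $e^*$, and elsewhere it belongs to a trip with no riders.
\end{enumerate}

The new economy has width at most $d+3$ and at most $T+3$ periods. The riders of $e^*$ are worth at most $k$ in expectation. So for large $R$, an optimal flow continues with $f$ after $b$ and with $f'$ after $b'$. Up to a common constant, the welfare from the second period on is $1-\eps/2$ after $b$, with or without driver~1. After $b'$ it is $1$ with her and $0$ without her.

These are the numbers in the proof of Theorem~\ref{thm:impossible}(ii). As there, the mechanism tells driver~1 to exit and pays her at most $0$. Suppose that she stays and declines every dispatch, except that she accepts from the node of $e^*$ on if it is reached. From the second period the optimal flow is unique, and her refusals do not change her moves, so the others follow $b'$ and $f'$. The load of $e^*$ is $k-g+1$, and $g-1$ of its riders go unserved.

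By SPIC, her continuation payoff at the node of $e^*$ is at most $\eps/P_e$. She and an unserved rider could share $1/P_e$. For $K<g$ we have $s_{e^*}=0$, so the depth is at least $g$. \qed

\end{document}
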